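\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Gn}{\mathbf{G}^{(n)}}
\newcommand{\W}{\mathbf{W}^{1/2}}
\newcommand{\tr}{\mathfrak{t}}
\newcommand{\Graph}{\mathrm{Graph}}
\newcommand{\spa}{\mathrm{spa}}

\title[The range of Brownian universality]{Graph classes with few $P_4$'s: the range of Brownian universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The p-components of a graph are the connected components of the hypergraph of its induced $P_4$'s. We prove that a uniform random graph, labeled or unlabeled, in any class defined by a condition on its p-components converges to the Brownian cographon as soon as its largest p-component is sublinear. No analytic or closure assumption is needed.

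We apply this to $(q,t)$-graphs, in which any $q$ vertices induce at most $t$ $P_4$'s, and obtain the Brownian limit for every pair $(q,t)$ for which the class is small. For $q\geq 8$ this means $t\leq q-2$. For $q\geq12$ we show that the convergence fails at $t=q-1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

A cograph is a graph with no induced path $P_4$ on four vertices. A large uniform cograph, labeled or unlabeled, converges to a random graphon $\W$ called the Brownian cographon \cite{BBFGMP,St21}. We ask how many $P_4$'s can be allowed before this limit is lost.

Lenoir \cite{Le1} proved that the limit is still $\W$ for labeled $P_4$-sparse, $P_4$-tidy, $P_4$-lite, $P_4$-extendible and $P_4$-reducible graphs, and more generally for a family of recursively defined classes satisfying an analytic condition. In \cite{Le2} he treated labeled classes with a prescribed set of prime graphs, again under an analytic condition. There the limit is a biased Brownian cographon. Both papers concern classes closed under disjoint union and join, and rely on an exact equation for the generating series. Stufler \cite{St26} recently obtained a phase diagram for weighted substitution models under regularity assumptions on the weights. To our knowledge, the unlabeled case was known only for cographs.

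The usual scale for graphs with few $P_4$'s is due to Babel and Olariu \cite{BO98}. A \emph{$(q,t)$-graph} is a graph in which every set of at most $q$ vertices induces at most $t$ $P_4$'s. Cographs are the $(4,0)$-graphs and $P_4$-sparse graphs are the $(5,1)$-graphs. These classes are in general not closed under disjoint union: $C_5$ is a $(10,8)$-graph, but two disjoint copies of $C_5$ are not. They therefore lie outside the frameworks above. Their structure has been described for $t=q-4$ \cite{BO98} and $t=q-3$ (see \cite{BO99}). We know of no description for $t=q-2$.

\subsection{Main results}

The \emph{p-components} of a graph are the subgraphs induced by the connected components of its hypergraph of induced $P_4$'s. A class is \emph{p-determined} if membership depends only on the multiset of isomorphism types of the p-components. The $(q,t)$-graphs and the five classes above are p-determined.

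In each of the following statements, $\Gn$ is uniform among the labeled graphs of size $n$ in the class, or among the unlabeled ones. The statements hold in both settings.

\begin{thm}\label{main}
Let $\cC$ be a p-determined class. If the largest p-component of $\Gn$ has size $o(n)$ in probability, then $W_{\Gn}\to\W$ in distribution in the space of graphons.
\end{thm}

The class need not be hereditary, and nothing is assumed about its enumeration. It may for instance consist of all graphs with a prescribed list of p-components.

Given a family $\cP$, let $\cG_\cP$ be the class of graphs whose p-components of size at least $2$ belong to $\cP$.

\begin{cor}\label{five}
If the generating series of $\cP$ has a strictly larger radius of convergence than that of $\cG_\cP$, then $W_{\Gn}\to\W$ for the class $\cG_\cP$. This applies to labeled and to unlabeled $P_4$-sparse, $P_4$-tidy, $P_4$-lite, $P_4$-extendible and $P_4$-reducible graphs.
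\end{cor}

For the five labeled classes this is \cite[Theorem 1.1]{Le1}. Our second theorem locates the threshold in the Babel--Olariu scale. A class is \emph{small} if it has at most $2^{O(n)}n!$ labeled graphs, respectively $2^{O(n)}$ unlabeled graphs, of size $n$. Set
\[
t^*(q)=\begin{cases}q-4&\text{if }4\leq q\leq 6,\\ 4&\text{if }q=7,\\ q-2&\text{if }q\geq 8.\end{cases}
\]

\begin{thm}\label{qt}
Let $q\geq4$ and $t\geq0$, and consider the class of $(q,t)$-graphs.
\begin{enumerate}
\item[(a)] If $t\leq t^*(q)$, the class is small, the largest p-component of $\Gn$ has size $O(\log n)$ with high probability, and $W_{\Gn}\to\W$.
\item[(b)] If $t>t^*(q)$, the class is not small. Moreover there is $\delta>0$ such that, along a subsequence, $\Gn$ has a p-component of size at least $\delta n$ with high probability.
\item[(c)] If $q\geq12$ and $t=q-1$, then $W_{\Gn}$ does not converge to $\W$.
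\end{enumerate}
\end{thm}

Thus every small class of $(q,t)$-graphs has the Brownian limit, and for $q\geq12$ the bound $t\leq q-2$ cannot be raised. We do not identify the limit when $t>t^*(q)$, and we rule out $\W$ only in case (c).

\subsection{Proof strategy}

We condition on the p-components. The graph is then encoded by a uniform tree on a fixed set of pieces, through the decomposition of Jamison and Olariu \cite{JO95}. As in \cite{BBFGMP,Le1}, we cut this tree at the branch points of $k$ marked nodes. Instead of computing generating series, we observe that the parts can be reassembled along any signed binary tree. All such trees are therefore exactly equally likely, outside a degenerate event which we bound by switchings. In the unlabeled case we pass to the subtree fixed by a random automorphism, an idea used in \cite{PS,St21}.

For Theorem~\ref{qt}, we show that a large p-component consists of a bounded number of $P_4$-sparse parts and of one-dimensional strands. Such graphs are too few to appear in $\Gn$. The strands are found along chains similar to those of \cite{CKOS}.

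\subsection{Outline of the paper}

\begin{itemize}
\item Section~\ref{s2} encodes graphs with trees.
\item Section~\ref{s3} describes the p-components of $(q,t)$-graphs.
\item Section~\ref{s4} contains the enumerative estimates.
\item Section~\ref{s5} studies the subtree induced by marked pieces. It is independent of Sections~\ref{s3} and~\ref{s4}.
\item Section~\ref{s6} proves the main theorems.
\end{itemize}

\section{Primeval decomposition of graphs}\label{s2}

\subsection{Labeled and unlabeled graphs}

All subgraphs are induced, and we identify them with their vertex sets. We write $p(S)$ for the number of $P_4$'s in $S$, and $x\sim y$ for adjacency. Complementation preserves $P_4$'s and exchanges their ends and midpoints.

A vertex is \emph{mixed} on a set if it has both a neighbor and a non-neighbor in it. A \emph{module} is a set on which no outside vertex is mixed. A $P_4$ meets a module in $0$, $1$ or $4$ vertices. A graph of size at least $3$ is \emph{prime} if its only proper nonempty modules are singletons. If a graph of size at least $2$ and its complement are connected, its maximal proper modules partition it, and any transversal of them is prime \cite{Ga}. Otherwise the graph is a disjoint union or a join. Iterating gives the \emph{modular decomposition tree}.

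The \emph{count} $x_n$ of a family is its number of isomorphism classes of size $n$ in the unlabeled setting. In the labeled setting it is the number of its graphs on $\{1,\dots,n\}$, divided by $n!$. The generating series is $\sum x_nz^n$ in both cases.

A \emph{spider} with $r\geq2$ \emph{legs} $\{k_i,s_i\}$ consists of a clique $k_1,\dots,k_r$ and a stable set $s_1,\dots,s_r$, where either $k_i\sim s_j\Leftrightarrow i=j$ or $k_i\sim s_j\Leftrightarrow i\neq j$. Its $P_4$'s are the $\binom r2$ unions of two legs.

\subsection{p-components}

A graph is \emph{p-connected} if it has a single p-component. A p-connected graph $H$ is \emph{separable} if it has a partition $(H_1,H_2)$ into nonempty sets such that every $P_4$ meeting both has its midpoints in $H_1$ and its ends in $H_2$. Given a partition $(H_1,H_2)$ of a graph $H$ and another graph $R$, let $H\langle R\rangle$ be their disjoint union together with all edges between $R$ and $H_1$.

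\begin{thm}[\cite{JO95}, see also \cite{BO99}]\label{JO}
If $H$ is separable, the partition $(H_1,H_2)$ is unique, every vertex of $H$ lies in a $P_4$ meeting both parts, and no $P_4$ of $H\langle R\rangle$ meets both $H$ and $R$.

Every graph $G$ satisfies exactly one of the following: $G$ is disconnected; its complement is disconnected; $G$ is p-connected; $G=H\langle R\rangle$ for a unique separable $H$ and a nonempty $R$.
\end{thm}

In particular, a prime graph has a p-component containing all its vertices but at most one. Also, let $C$ be p-connected with $|C|\geq4$, and let $w\notin C$ form no $P_4$ with three vertices of $C$. Then $w$ is complete to $C$, anticomplete to $C$, or \emph{inner} to $C$. The last case means that $C$ is separable and the neighborhood of $w$ in $C$ is $C_1$.

A graph is $P_4$-sparse if and only if its p-components are single vertices and spiders \cite{JO92}.

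\subsection{Encoding graphs with trees}

\begin{dfn}
A \emph{set of pieces} is a finite set $\A$ of vertex-disjoint graphs, some of which are declared \emph{open} and carry a partition $(H_1,H_2)$. An \emph{$\A$-tree} is a rooted non-plane tree whose nodes are the pieces, each used once, and \emph{linear} nodes with a sign $\oplus$ or $\ominus$, subject to two rules.
\begin{itemize}
\item A linear node has at least two children, none of which is linear with the same sign.
\item A piece is a leaf, except that an open piece may have one child.
\end{itemize}
\end{dfn}

We obtain $\Graph(\tr)$ from a tree $\tr$ by reading $\oplus$ as a join, $\ominus$ as a disjoint union, and an open piece $H$ with a child as $H\langle\cdot\rangle$. Suppose that the pieces are p-connected and that the open ones are the separable ones. By Theorem~\ref{JO}, $\tr\mapsto\Graph(\tr)$ is then a bijection from the $\A$-trees to the graphs whose set of p-components is $\A$.

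Reversing all signs is an involution on $\A$-trees. Hence at least half of them, or of their isomorphism classes, have a root that is not linear with a given sign.

The tree of a graph of size $n$ has at most $2n$ nodes. There are $2^{O(n)}$ ways to choose a plane tree, its signs and the sizes of its pieces. Hence
\begin{equation}\label{small}
\text{if $\cP$ is small, then so is $\cG_\cP$.}
\end{equation}

\section{Structure of p-connected graphs with few $P_4$'s}\label{s3}

\subsection{Growing a p-connected set}

\begin{lem}\label{grow}
Let $H$ be p-connected and let $C\subsetneq H$ be p-connected with $|C|\geq4$. One of the following holds.
\begin{enumerate}
\item A vertex outside $C$ forms a $P_4$ with three vertices of $C$.
\item In $H$ or in its complement, there are adjacent $x,y\notin C$ with $x$ inner and $y$ anticomplete to $C$. Then $yxks$ is a $P_4$ for every edge $ks$ with $k\in C_1$ and $s\in C_2$.
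\item A triple disjoint from $C$ forms a $P_4$ with every vertex of $C$.
\end{enumerate}
In case $(i)$, adding these $i$ vertices to $C$ gives a p-connected set with at least $i$ more $P_4$'s.
\end{lem}

\begin{proof}
Suppose that (1) fails, and let $I$ be the set of inner vertices. If some vertex outside $C\cup I$ is mixed on $C\cup I$, we get (2). Otherwise $C\cup I$ is a module. Take a $P_4$ meeting $C$ and its complement. By Theorem~\ref{JO} it is not contained in $C\cup I$, so it has exactly one vertex there. Its other three vertices give (3).
\end{proof}

\begin{dfn}
An \emph{overload} is a set of eight vertices together with seven $P_4$'s in it, such that some vertex of the set lies in at most two of the seven.
\end{dfn}

An $(8,6)$-graph has no overload. Neither has a $(7,4)$-graph, as we see by deleting that vertex.

\begin{lem}\label{reduce}
If $t\leq t^*(q)$, a p-connected $(q,t)$-graph with more than $q$ vertices has no overload.
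\end{lem}

\begin{proof}
For $q\leq5$ the graph is a spider, hence an $(8,6)$-graph. For $q=6$ it is a $(7,4)$-graph, by averaging over the $6$-subsets of a $7$-set. The cases $q=7,8$ are immediate.

Let $q\geq9$ and suppose that there is an overload. Its $P_4$'s lie in a single p-component of the eight vertices. So we may choose a p-connected set $C$ with $p(C)\geq|C|-1$, of largest size $c$ subject to $4\leq c\leq q$. Since $t\leq q-2$, we have $c\leq q-1$. Apply Lemma~\ref{grow}. By maximality, either (3) holds and $c\in\{q-2,q-1\}$, or (2) holds and $c=q-1$. In each case we find $q$ vertices with at least $q-1$ $P_4$'s, a contradiction.

In case (3), a uniform $(q-3)$-subset of $C$ contains on average at least $(c-1)(c-4)/c$ $P_4$'s if $c=q-2\geq7$, and at least $(c-4)(c-5)/c$ if $c=q-1\geq8$. Both numbers exceed $1$. So some such subset contains two $P_4$'s, and the triple adds $q-3$ more.

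In case (2), let $e$ be the number of edges between $C_1$ and $C_2$. These edges cover $C$. If $e\leq4$, then $c=8$ and they form a perfect matching. As $x$ lies in no $P_4$ of $C\cup\{x\}$, the set $C_1$ is then a clique and $C_2$ is stable. So $C$ is a spider with six $P_4$'s, which is too few. Hence $e\geq5$. Delete a uniform vertex of $C$ from $C\cup\{x,y\}$. On average, at least
\[
\frac{(c-1)(c-4)+5(c-2)}{c}=c-\frac6c>c-1
\]
$P_4$'s remain. So for some choice at least $c=q-1$ remain.
\end{proof}

A \emph{pencil} over a triple $T$ is the set of all vertices $x\notin T$ with a given neighborhood in $T$, when this neighborhood makes $T\cup\{x\}$ a $P_4$. Five vertices of a pencil containing two $P_4$'s form an overload with $T$. Hence
\begin{equation}\label{pencil}
\text{in a graph without overload, every pencil is $P_4$-sparse.}
\end{equation}

\subsection{Prime graphs}

From now on, ``bounded'' and $O(1)$ refer to constants depending at most on $q$.

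\begin{lem}\label{degree}
Let $\Gamma$ be a prime graph such that either
\begin{enumerate}
\item[(a)] $\Gamma$ has no overload and no spider with $36$ legs, or
\item[(b)] $\Gamma$ is a $(q,q-1)$-graph with $q\geq12$.
\end{enumerate}
Then every vertex lies in $O(1)$ $P_4$'s, and some $P_4$ has $O(1)$ inner vertices.
\end{lem}

\begin{proof}
We use four properties.
\begin{enumerate}
\item[(H1)] Spiders have bounded size.
\item[(H2)] Prime subgraphs of a pencil have bounded size.
\item[(H3)] Let $X$ be a large pencil over $T$ and let $y\notin X\cup T$. The set formed by $T$, $y$ and any four vertices of $X$ contains at most three $P_4$'s that contain $y$ and meet $T$.
\item[(H4)] For large $r$, there are no vertices $w,z_1,z_2,y_1,\dots,y_r$ such that $\{w,z_i,y_i,y_j\}$ is a $P_4$ for $i=1,2$ and all $j\neq i$.
\end{enumerate}

Under (a), (H2) follows from \eqref{pencil} and (H1). For (H3), three such $P_4$'s and the four containing $T$ would already form an overload, since one of the four vertices lies in at most one of the three. For (H4), $r=5$ gives an overload.

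Under (b), (H1) holds because $\binom{\lfloor q/2\rfloor}{2}\geq q$. Any $q-3$ vertices of a pencil contain at most two $P_4$'s. By Lemma~\ref{grow}, the p-components of a large pencil thus have at most five vertices, which gives (H2). For (H3), extend the four vertices to $q-4$ vertices of $X$. For (H4), $r=q-3$ gives $2(q-4)\geq q$ $P_4$'s on $q$ vertices.

\medskip\noindent\textbf{Step 1: pencils are bounded.}
Let $X$ be a large pencil. Up to complementation, $T$ is a path $bcd$ and $b$ is the only neighbor in $T$ of the vertices of $X$. Let $y\notin X$ be mixed on $X$, and let $N$ be its neighborhood in $T$, so that $N\neq\{b\}$. If $N=\{d\}$, then $T$, $y$ and a neighbor of $y$ in $X$ form a $C_5$, against (H3). For the other values of $N$ and $x\in X$, we have the following $P_4$'s.
\[
\begin{array}{c|cccccc}
N&\emptyset&\{b,c\}&\{b,c,d\}&\{c\}&\{b,d\}&\{c,d\}\\\hline
x\sim y&yxbc&xycd&&xycd&xydc&bxyd\\
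x\not\sim y&&&xbyd&xbcy&xbyd&xbcy
\end{array}
\]
By (H3), only the first three columns occur. Moreover the table gives a $P_4$ for at most three vertices of $X$, which we call \emph{special for $y$}.

Let $z$ be special for $y$ and let $x\in X$ be non-special. We get a further $P_4$ in the first column if $z\not\sim x$, namely $yzbx$. In the second and third columns we get one if $z\sim x$, namely $xzyc$ and $zxyd$. By (H3), $z$ therefore has at most four non-neighbors in $X$ in the first case, and at most four neighbors in $X$ in the other two.

Let $Z$ be the set of all special vertices, and suppose that it is large. By Ramsey's theorem there are many pairs $(z_i,y_i)$ such that:
\begin{itemize}
\item $z_j$ is special for $y_i$ exactly when $i=j$, and all the $y_i$ lie in the same column;
\item the $z_i$ form a clique in the first case and a stable set in the other two;
\item the $y_i$ form a clique or a stable set.
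\end{itemize}
If one of the two sets is a clique and the other is stable, they form a large spider. Otherwise, according to the column, $y_jy_iz_ib$ or $z_iy_icy_j$ or $z_iy_jdy_i$ is a $P_4$ for all $i\neq j$, against (H4). So $Z$ is bounded.

Since $\Gamma$ is prime, every module of $\Gamma[X]$ with at least two vertices meets $Z$. In the modular decomposition tree of $\Gamma[X]$, a union or join node thus has at most $|Z|+1$ children. Prime nodes have bounded degree by (H2). A deepest internal node lies above some $z\in Z$, and any two consecutive ancestors of $z$ provide it with a new neighbor and a new non-neighbor in $X$. So the depth is bounded as well, and $X$ is bounded.

\medskip\noindent\textbf{Step 2: each vertex lies in $O(1)$ $P_4$'s.}
Otherwise the sunflower lemma and Ramsey's theorem give many $P_4$'s $A_i=K\cup B_i$ with the following properties. The kernel $K$ is nonempty, the $B_i$ are disjoint ordered tuples, and $K\cup B_i\cup B_j$ induces the same ordered graph for all $i<j$. No $P_4$ of $A_1\cup A_2$ has exactly one vertex in $B_1$, or exactly one in $B_2$, since varying that index would give a large pencil.

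Apply Lemma~\ref{grow} to $A_1\subset A_1\cup A_2$. Only case (2) is possible. There $x,y\in B_2$ form a $P_4$ with each of the two legs of $A_1$, so each leg lies in $K$ or in $B_1$. Thus $K$, $B_1$ and $B_2=\{x,y\}$ are the legs of a spider. By homogeneity $K\cup\bigcup_iB_i$ is a large spider, against (H1).

\medskip\noindent\textbf{Step 3: inner vertices.}
Choose a $P_4$ $A$ whose set $I(A)$ of inner vertices is smallest, and suppose that this set is large. All vertices but at most one lie in a $P_4$. By Step 2, some $P_4$ $A'$ therefore meets $I(A)$ while no $P_4$ meets both $A$ and $A'$. Theorem~\ref{JO} applied to $A\cup A'$ gives $A'\subset I(A)$.

Suppose that $w\in I(A')\setminus I(A)$. Then $w\notin A$, and up to complementation $w$ is adjacent to the end $a$ of $A=abcd$. Let $a'$ be an end and $b'$ a midpoint of $A'$. If $w\sim c$ then $a'cwa$ is a $P_4$, and otherwise $awb'c$ is one. Both meet $A$ and $A'$, which is impossible. So $I(A')\subset I(A)\setminus A'$, against minimality.
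\end{proof}

\subsection{Blocks}

A spider in $G$ is \emph{symmetric} if it has at least nine legs, and exchanging any two legs while fixing all other vertices is an automorphism of $G$.

\begin{lem}\label{blocks}
Let $G$ be p-connected, without overload, and of size at least $4$. Then $G$ has a partition into \emph{blocks}, each a $P_4$-sparse module or a symmetric spider, with the following properties.
\begin{itemize}
\item Every block shares a $P_4$ with $O(1)$ other blocks.
\item Some $P_4$ $A$ lies in no proper module, and the vertices mixed on $A$ lie in $O(1)$ blocks.
\end{itemize}
\end{lem}

\begin{proof}
Let $\Gamma$ be a transversal of the maximal proper modules $M_i$. Some $P_4$ has exactly one vertex in $M_i$. So $M_i$ lies in a pencil and is $P_4$-sparse. If a vertex belongs to a symmetric spider contained in $\Gamma$, its module $M_i$ is a singleton, because another vertex of $M_i$ would not be compatible with the exchanges.

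The maximal symmetric spiders contained in $\Gamma$ are disjoint. Indeed, let $v$ belong to two of them, $\Sigma$ and $\Sigma'$, with legs $\{v,v^*\}$ and $\{v,v'\}$, and suppose that $v^*\neq v'$. Take another leg $\{w,w'\}$ of $\Sigma'$ avoiding $v^*$, and then another leg $\{x,x^*\}$ of $\Sigma$ avoiding $v',w,w'$, where $w$ and $x$ correspond to $v$. The exchange in $\Sigma$ shows that $x$, like $v$, is mixed on $\{v',w'\}$. The exchange in $\Sigma'$ shows that it is not. So $v^*=v'$, and legs of $\Sigma$ and $\Sigma'$ are equal or disjoint. Conjugating exchanges shows that $\Sigma\cup\Sigma'$ is a symmetric spider, so $\Sigma=\Sigma'$.

The blocks are these spiders and the remaining $M_i$. Let $\Gamma_0$ be obtained from $\Gamma$ by keeping only six legs of each such spider.

The graph $\Gamma_0$ is prime. To see this, delete the legs one at a time, and let $M$ be a nontrivial module after a deletion. What remains of the spider is prime, so $M$ contains all of it or at most one vertex of it. Before the deletion, $M$ together with the deleted leg was a nontrivial module in the first case, and $M$ itself was one in the second.

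Next, $\Gamma_0$ has no spider with $36$ legs. Say that a vertex outside a spider \emph{separates} two legs if its adjacencies to them differ. It then forms a $P_4$ with three of their four vertices. If two vertices of $G$ each separate some legs, there are three legs of which each separates at least two pairs. This gives an overload with $3+2+2$ $P_4$'s. So at most one vertex separates legs, and it sorts them into four types. Among $36$ legs, nine would thus form a symmetric spider, which is impossible in $\Gamma_0$.

Lemma~\ref{degree}(a) now applies to $\Gamma_0$. A $P_4$ of $G$ meeting several blocks can be moved into $\Gamma_0$, within the same blocks, by changing representatives and exchanging legs. This gives the first property.

For the second, take $A\subset\Gamma_0$ with $O(1)$ inner vertices in $\Gamma_0$. A vertex mixed on $A$ either shares a $P_4$ with $A$ or is inner. In the latter case its block meets $A$ or contains an inner vertex of $\Gamma_0$.
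\end{proof}

\subsection{Layers and strands}\label{layers}

Let $A$ be a $P_4$ lying in no proper module of a graph $G$. Put $V_0=A$. Let the \emph{layer} $L_{j+1}$ be the set of vertices outside $V_j$ that are mixed on $V_j$, and put $V_{j+1}=V_j\cup L_{j+1}$. These sets exhaust $G$, and each $V_j$ is connected both in $G$ and in its complement.

A vertex $x\in L_j$ with $j\geq2$ is complete or anticomplete to $V_{j-2}$. Its \emph{sign} is $1$ or $0$ accordingly. It has at least one \emph{parent}, that is, a vertex of $L_{j-1}$ whose adjacency to $x$ is opposite to the sign of $x$. Complementation preserves layers and parents, and reverses signs.

A vertex shares a $P_4$ with each of its parents. Indeed, if $x$ has sign $0$, a parent $x'$ is mixed on an edge $aa'$ of $V_{j-2}$, say with $x'\sim a$, and then $xx'aa'$ is a $P_4$.

A \emph{chain} is a sequence of vertices $u_i\in L_i$, each a parent of the next. Long chains will give rise to two kinds of graphs.

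\begin{dfn}
A \emph{path strand} is a path $u_a,\dots,u_b$ with, for each $i$, at most one further vertex, whose neighborhood is $\{u_i\}$ or $\{u_i,u_{i+1}\}$.

An \emph{alternating strand} consists of vertices $u_i$ and possibly empty sets $X_i$, for $a\leq i\leq b$. Both $u_i$ and the vertices of $X_i$ have \emph{position} $i$ and sign $\sigma_i$, where the $\sigma_i\in\{0,1\}$ alternate. Vertices with positions $i\leq i'$ are adjacent if and only if $\sigma_{i'}=1$, with three exceptions.
\begin{itemize}
\item The rule is reversed for the pairs $u_iu_{i+1}$.
\item For each $i$, it is reversed for at most one pair in $X_i\times X_{i+1}$, called a \emph{flip}. The flips are disjoint.
\item The vertices of $X_i$ lying in no flip induce an arbitrary $P_4$-sparse graph.
\end{itemize}
\end{dfn}

\begin{prop}\label{structure}
Let $G$ be as in Lemma~\ref{blocks}. Up to complementation, $G$ has a partition $(C,D)$ with the following properties.
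\begin{enumerate}
\item The set $C$ is covered by $O(1)$ blocks.
\item The set $D$ is an alternating strand, or a union of $O(1)$ path strands with $O(1)$ edges between them. Each vertex $u_i$ of a strand is a block by itself.
\item The neighborhood in $D$ of each vertex of $C$ differs in $O(1)$ vertices from $\emptyset$, from $D$, or from the set of vertices of sign $1$ of the alternating strand.
\end{enumerate}
\end{prop}

\begin{proof}
Build the layers from the set $A$ of Lemma~\ref{blocks}, and let $L_\ell$ be the last one. The layer $L_1$ is covered by $O(1)$ blocks. If a set is covered by $O(1)$ blocks, then so is the set of its children. We may thus assume that $\ell\geq50$, since otherwise we take $D=\emptyset$. Call a vertex \emph{deep} if its layer is at least $5$.

\medskip\noindent\textbf{Step 1: signs along chains.}
Take a chain $u_1u_2u_3$, and a $P_4$ formed by $u_2$, $u_1$ and two vertices of $A$. The vertex $u_3$ has one or three neighbors in it, so these five vertices contain two $P_4$'s. Hence $V_3$ is not $P_4$-sparse. No deep vertex is mixed on $V_3$. By \eqref{pencil}, no three deep vertices form a $P_4$ with a vertex of $V_3$. This implies:
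\begin{enumerate}
\item[$(*)$] Among deep vertices, no vertex of sign $1$ is mixed on two adjacent vertices of sign $0$, and no vertex of sign $0$ is mixed on two non-adjacent vertices of sign $1$.
\end{enumerate}
The sign patterns $001$, $100$, $110$ and $011$ along a chain contradict $(*)$. So the signs along the deep part of a chain are constant or alternating. In both cases any four consecutive vertices form a $P_4$.

\medskip\noindent\textbf{Step 2: chain vertices have no twins.}
Let $u$ be the middle one of seven consecutive deep vertices of a chain. These contain four $P_4$'s, all through $u$. A \emph{twin} of $u$ is an eighth vertex with the same neighbors as $u$ among the other six. It would create an overload, so $u$ has no twin.

Moreover $u$ is a block by itself. A module containing $u$ and another of the seven vertices contains all of them, so it is not $P_4$-sparse. Any other vertex of a module block containing $u$ would thus be a twin.

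Suppose now that $\{u,u^*\}$ is a leg of a symmetric spider, and exchange it with a leg avoiding the seven vertices. If $u^*$ is not among the seven, the image of $u$ is a twin. Otherwise take six consecutive ones among them, containing $u$ and $u^*$. Their three $P_4$'s, the images of these, and the union of the two legs form an overload.

\medskip
Fix a chain $u_1,\dots,u_\ell$, called the \emph{spine}. There are two cases.

\medskip\noindent\textbf{Step 3: the deep signs of the spine are constant.}
We may assume that they are $0$. A vertex of sign $1$ in $L_7\cup L_8$ would be adjacent to the spine vertex two layers before it, and not to the one two layers after it. This contradicts $(*)$. By Step 1, all vertices in layers at least $7$ therefore have sign $0$. In these layers chains are paths, and edges only join equal or consecutive layers.

Call $v_j\in L_j$ \emph{central} if $j\geq15$ and $v_j$ lies on a chain $v_1,\dots,v_{j+6}$. Consider a vertex outside this chain, at distance at most $2$ from $v_j$. Its neighbors on the chain lie in three consecutive layers. As it is not a twin, they form a set $\emptyset$, $\{v_i\}$ or $\{v_i,v_{i+1}\}$.

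Let $x,x'$ be two such vertices. Suppose that $x$ has first neighbor $v_i$ and last neighbor $v_l$ on the chain, and that $x'$ has no neighbor before $v_i$. The set $\{v_{i-2},\dots,v_{i+3},x\}$ contains three $P_4$'s of the chain and two through $x$. We find two more through $x'$, and hence an overload, in each of the following cases.
\begin{itemize}
\item If $x'\sim v_i$, the vertex $x'$ lies in two $P_4$'s just as $x$ does.
\item If $x'\not\sim v_i$ and $x'\sim x$, one is $v_{i-1}v_ixx'$. The other is $v_{i'-2}v_{i'-1}v_{i'}x'$ if $x'$ has first neighbor $v_{i'}$ with $i'\leq i+3$, and is $x'xv_lv_{l+1}$ otherwise.
\end{itemize}
So the neighbors of a central vertex that are off the chain have distinct first neighbors, and have no neighbor off the chain. In particular, if such a vertex has first neighbor $v_i$, it lies in $L_{i+1}$ and has no child.

It follows that a central vertex has a unique parent and at most one central child. Its parent is central unless $j=15$. The central vertices thus form disjoint paths starting in $L_{15}$, and there are $O(1)$ of them by Step 2. Extend each path to a chain by six further layers. Let $D$ consist of the central vertices and of the off-chain vertices whose first neighbor is central. Each path gives a path strand, with $O(1)$ edges leaving it.

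Finally, let $x\notin D\cup V_{21}$. Then $x$ has a central ancestor at most six generations up. The closest one on a chain to $x$ is the last vertex of its path, since otherwise the next vertex of that chain would be childless and in $D$. This proves (1).

\medskip\noindent\textbf{Step 4: the deep signs $\sigma_i$ of the spine alternate.}
Let $x\in L_j$ be off the spine, with $10\leq j\leq\ell-10$. By symmetry, assume that $x$ has sign $0$. In this step we only consider deep spine vertices. We know that $x\not\sim u_i$ for $i\leq j-2$, and that $x\sim u_i\Leftrightarrow\sigma_i=1$ for $i\geq j+2$.

Suppose that $x\sim u_i$ with $\sigma_i=0$. By $(*)$, $x$ and $u_i$ have the same spine neighbors of sign $1$. These determine $i$, so $x$ is a twin of $u_i$, which is excluded. Hence all spine neighbors of $x$ have sign $1$. They form a final segment of the spine vertices of sign $1$, since the only other possibility makes $x$ a twin of $u_j$.

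So, whatever its sign, $x$ has a \emph{position} $p$ such that $|p-j|\leq2$, the sign of $x$ is $\sigma_p$, and
\[
x\sim u_i\iff\sigma_{\max(i,p)}=1.
\]
Let $X_p$ be the set of vertices off the spine with position $p$. Each $x\in X_p$ has its \emph{own} $P_4$, namely $\{x,u_{p-1},u_p,u_{p+1}\}$. So $X_p$ lies in a pencil and is $P_4$-sparse. It is also covered by $O(1)$ blocks.

Suppose that $x\in X_p$ and $y\in X_{p'}$, with $p<p'$, violate the rule $x\sim y\Leftrightarrow\sigma_{p'}=1$. Assume again that $\sigma_p=0$. If $\sigma_{p'}=0$, then $u_{p+1}$ is mixed on the edge $xy$, against $(*)$. So $\sigma_{p'}=1$, $x\not\sim y$, and $xu_{p+1}yu_p$ is a $P_4$.

If $p'\geq p+3$, the set $\{x,y,u_{p-1},\dots,u_{p+4}\}$ is an overload. It contains the $P_4$ just found, three $P_4$'s of the spine, the own $P_4$ of $x$, and $xu_{p+3}yu_{p+2}$. The seventh is the own $P_4$ of $y$ if $p'=p+3$, and is $xu_{p+1}yu_{p+4}$ otherwise. Hence $p'=p+1$, and we call the pair a flip.

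Two flips sharing a vertex of $X_p$ form an overload with $u_{p-2},\dots,u_{p+2}$: there are two spine $P_4$'s, three own ones, and one for each flip. Two disjoint flips between $X_p$ and $X_{p+1}$ form an overload with $u_{p-1},\dots,u_{p+2}$, with $1+4+2$ $P_4$'s. Finally, if $xy$ is a flip with $x\in X_p$, then $y$ is mixed on $\{x,x'\}$ for every other $x'\in X_p$. By $(*)$, $x\sim x'$ if and only if $\sigma_p=1$.

The $u_p$ and $X_p$ with $20\leq p\leq\ell-20$ therefore form an alternating strand $D$. Property (3) follows from the rules above for vertices in layers $10$ to $\ell-10$, and from the definition of signs for the others. The set $C$ lies in $V_{21}$ and in the last $22$ layers. The layer $L_{\ell-22}$ is covered by one spine vertex and five sets $X_p$. This proves (1).
\end{proof}

\section{Enumerative results}\label{s4}

\subsection{Growth rates}

If $\cG_\cP$ has counts $g_n$, then at least half of its graphs of each size are connected. Taking disjoint unions of two connected graphs gives $g_{m+n}\geq g_mg_n/8$. By Fekete's lemma,
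\begin{equation}\label{fekete}
g_n^{1/n}\to1/\rho,
\end{equation}
where $\rho$ is the radius of convergence of the series of $\cG_\cP$.

Let $\cR=\cG_\cP$, where $\cP$ consists of $P_4$ and the four graphs obtained by duplicating an end or a midpoint of $P_4$, with or without an edge between the two copies. These four graphs are separable and contain two $P_4$'s each. Let $F_\spa$ be the series of $P_4$-sparse graphs, and let $\rho_\spa$ and $\rho_\cR$ be the radii for the two classes. They are positive by \eqref{small}.

\begin{lem}\label{radii}
We have $\rho_\cR<\rho_\spa<0.39$ and $F_\spa(\rho_\spa)\leq1$.
\end{lem}

\begin{proof}
For either class, let $F$, $S$ and $P$ be the series of all graphs, of connected graphs, and of p-connected graphs of size at least $4$. The latter are all separable. Put $\Theta(z)=\sum_{j\geq2}S(z^j)/j$ in the unlabeled setting, and $\Theta=0$ in the labeled one. The tree encoding gives $F=z+P(1+F)+2(F-S)$ and $1+F=\exp(S+\Theta)$. Hence
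\begin{equation}\label{eqF}
2\ln(1+F)-F-P(1+F)=z+2\Theta .
\end{equation}
As a function of $F$, the left side is maximal when $(1+F)(1+P)=2$. So for $0<z<\min(\rho,1)$,
\[
\Phi(z):=z+2\Theta(z)+2\ln(1+P(z))\leq2\ln2-1 .
\]
Thus $\rho<0.39$, and $P$ and $\Theta$ are analytic at $\rho$. Differentiating \eqref{eqF} shows that $(1+F)(1+P)<2$ on $(0,\rho)$, so $F(\rho)\leq1$. Equality $(1+F)(1+P)=2$ holds at $\rho$, for otherwise the implicit function theorem would contradict Pringsheim's theorem. So $\Phi(\rho)=2\ln2-1$.

The series $P$ are as follows.
\[
\begin{array}{c|cc}
&P_\spa&P_\cR\\\hline
\text{labeled}&z^4/2+2\sum_{r\geq3}z^{2r}/r!&z^4/2+2z^5\\
\text{unlabeled}&z^4+2\sum_{r\geq3}z^{2r}&z^4+4z^5
\end{array}
\]
We see that $P_\cR>P_\spa$ on $(0,1/2]$. By induction on the height of the trees, $S_\cR\geq S_\spa$ there. If $\rho_\cR\geq\rho_\spa$, we would get $\Phi_\cR(\rho_\spa)>\Phi_\spa(\rho_\spa)=2\ln2-1$, a contradiction.
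\end{proof}

\begin{prop}\label{count}
The series of p-connected graphs without overload has radius at least $\rho_\spa$.
\end{prop}

\begin{proof}
Apply Proposition~\ref{structure}. In each block meeting $C$, keep only one vertex if the block is a module, and only one leg if it is a spider. The remaining graph $G^-$ consists of $O(1)$ vertices of $C$ and of $O(1)$ strands, since no $u_i$ has been deleted. By (2) and (3), $G^-$ is determined by these strands and polynomially many further choices. In turn, $G$ is determined by $G^-$, the $O(1)$ kept vertices, and the graphs induced by these blocks.

Up to a polynomial factor, the count is therefore bounded by the coefficients of a product of $O(1)$ series, each counting $P_4$-sparse graphs or strands. Path strands and alternating strands are bounded by constant multiples of
\[
\frac1{1-z(1+2z)}\qquad\text{and}\qquad\frac1{1-z(1+F_\spa(z))(1+z^2)}
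\]
respectively, where the factor $1+z^2$ accounts for a possible flip. For $z<\rho_\spa$, Lemma~\ref{radii} gives $z(1+2z)<0.7$ and $z(1+F_\spa(z))(1+z^2)<0.9$. So all these series converge.
\end{proof}

\subsection{Replacing a p-component}

\begin{lem}\label{replace}
Let $\cC$ and $\mathcal D$ be p-determined classes and let $\mathcal H$ be a family of p-connected graphs. Let $h_s$ and $d_s$ be the counts of $\mathcal H$ and $\mathcal D$. Suppose that a graph stays in $\cC$ whenever one of its p-components in $\mathcal H$ is replaced by the p-components of a graph of $\mathcal D$ of the same size. Then, for $\Gn$ uniform in $\cC$,
\[
\mathbb P\big(\Gn\text{ has a p-component of size $s$ in }\mathcal H\big)\leq 8n\,h_s/d_s .
\]
\end{lem}

\begin{proof}
In each such graph, choose one such piece $H$ of its tree. We replace it by the tree of a graph $H'\in\mathcal D$ on the same vertices.

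If $H$ is a leaf, we require that the root of $H'$ does not have the sign of the parent of $H$. If $H$ has a child $R$, we replace $H$ by a linear node whose sign is not that of the parent of $H$. We attach $H'$ and $R$ to this node, merging the root of $R$ with it if their signs agree, and require that the root of $H'$ does not have its sign. In both cases at least half of the graphs $H'$ are allowed.

The original graph and $H'$ can be recovered from the new graph, the root of $H'$ in the new tree (at most $2n$ choices), the case used, and $H$. This holds for labeled graphs as well as for isomorphism classes.
\end{proof}

\section{Trees with a given induced subtree}\label{s5}

\subsection{Generic markings}

Let $\A$ be any set of $m$ pieces, and mark $k\geq2$ distinct pieces $a_1,\dots,a_k$. In an $\A$-tree, a \emph{branch node} is the last common ancestor of two marks. The tree is \emph{generic} if the following conditions hold.
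\begin{itemize}
\item No mark is an ancestor of another.
\item Each branch node has exactly two children whose subtrees contain marks.
\item A branch node whose parent is a branch node has at least three children.
\end{itemize}
The marks and the branch nodes then induce a signed binary tree with leaves $1,\dots,k$. Consecutive signs in it may agree.

\begin{prop}\label{symmetry}
The number of generic $\A$-trees inducing a given signed binary tree $\tau$ does not depend on $\tau$.
\end{prop}

\begin{proof}
A \emph{context} is a tree with one additional leaf, called the hole. It is trivial if it consists of the hole alone. At each branch node, detach the two subtrees containing marks. If the node has other children, give it a hole as a new child. Otherwise replace it by a hole.

This cuts the tree into a top context, one context for each of the $k-2$ internal edges of $\tau$, and one tree containing $a_i$ for each $i$. The $k-2$ contexts are nontrivial by the third condition. The root of each part other than the top one is not linear with the sign of the node of $\tau$ above it.

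Conversely, take any parts with these properties whose pieces partition $\A$. At each internal node of $\tau$, put the two lower parts under a linear node with the sign prescribed by $\tau$. Plug this node into the hole above it, merging it with the parent of the hole if their signs agree. This inverts the cutting.

Now number the internal edges of $\tau$, and reverse all signs in each part that hangs from a $\ominus$ node of $\tau$. The conditions on the list of parts no longer depend on $\tau$.
\end{proof}

\begin{prop}\label{generic}
For fixed $k$, a uniform $\A$-tree is generic with probability tending to $1$ as $m\to\infty$, uniformly in $\A$ and in the marks.
\end{prop}

\begin{proof}
Forget the signs and call the result a \emph{shape}. A shape has weight $2^f$, where $f$ is the number of linear nodes without a linear parent. Its probability is proportional to its weight. Fix a large integer $h$.

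\medskip\noindent\textbf{(i) Degrees.}
Suppose that a node has at least $d\geq4$ children. Move at least two of them, but not all, under a new linear child. This can be done in at least $2^{d-1}$ ways and preserves the weight. Each shape is obtained in at most $m$ ways. So some node has at least $d$ children with probability at most $m2^{1-d}$.

\medskip\noindent\textbf{(ii) Depth of a piece $a$.}
Delete $a$, linking its child, if any, to its parent, and suppress the parent if it is a linear node left with one child. Condition on the resulting shape $\tr'$.

At each node $u$ of $\tr'$ there are one to three ways to put $a$ back: as a sibling of $u$ under a new linear node, as a child of $u$, or as the parent of $u$. The first is always allowed. Each has once or twice the weight of $\tr'$, and puts $a$ at least as deep as $u$ was. If all degrees are less than $d$, at most $d^h$ nodes have depth at most $h$. Hence
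\[
\mathbb P(\operatorname{depth}(a)\leq h)\leq m2^{1-d}+\frac{6d^h}{m-1}.
\]
This tends to $0$ for $d=\lceil3\log_2m\rceil$.

\medskip\noindent\textbf{(iii) A piece $a$ above a piece $b$.}
Let $\tr'$ be as in (ii), and let $v_0,\dots,v_L=b$ be its path from the root to $b$. There are at most $L+1$ ways to put $a$ back above $b$, each with at most twice the weight of $\tr'$.

For $i<j$, we may instead detach the subtree at $v_j$, put the leaf $a$ in its place, and insert above $v_i$ a new linear node with children $v_i$ and $v_j$. This shape has at least half the weight of $\tr'$. It determines $(\tr',i,j)$, since the new node is the last common ancestor of $a$ and $b$. There are $L(L+1)/2$ such shapes. So
\[
\mathbb P(a\text{ is an ancestor of }b,\ \operatorname{depth}(b)>h)\leq8/h .
\]

\medskip\noindent\textbf{(iv) Close branch nodes.}
Let $E$ be the event that none of the pieces $a,b,c$ is an ancestor of another, and that $b$ and $c$ lie in different subtrees hanging from the path to $a$, attached at nodes at distance at most $1$.

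Prune the hanging subtree containing $c$, suppressing its parent if only one child is left. Condition on this subtree and on the remaining shape. We can regraft the subtree at a linear node of the path to $a$, or at a new linear node inserted above any node of this path. The weights of these choices differ by a factor of at most $2$. If $a$ had depth more than $h$, there are more than $h$ choices, and at most five of them produce $E$. So $\mathbb P(E,\ \operatorname{depth}(a)>h)\leq10/h$.

\medskip
In a non-generic tree, either one mark is above another or $E$ holds for three marks. Let $m\to\infty$, and then $h\to\infty$.
\end{proof}

\subsection{Symmetries}

Let $\A$ be a set of p-connected pieces, the separable ones being open. For $B\subset\A$, let $\mathfrak S_B$ be the group of permutations of $B$ that preserve isomorphism types. Its orbits on $B$-trees correspond to the unlabeled graphs whose multiset of p-components is that of $B$. Let $u(B)$ be their number.

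Choose uniformly a pair $(\tr,\pi)$, where $\tr$ is an $\A$-tree and $\pi\in\mathfrak S_\A$ fixes $\tr$. Each orbit accounts for $|\mathfrak S_\A|$ pairs, so $\Graph(\tr)$ is uniform among these unlabeled graphs.

The nodes fixed by $\pi$ form a subtree containing the root. The other children of a fixed node, which is then necessarily linear, fall into $\pi$-orbits of size at least $2$. A \emph{bundle} is the tree formed by the subtrees of one such orbit, under a linear root with the sign of their parent.

Let $\A'$ consist of the fixed pieces and of the graphs of the bundles, the latter being declared not open. Contract each bundle to a leaf. If its subtrees were the only children of their parent, this leaf replaces the parent. We get an $\A'$-tree with the same graph.

\begin{lem}\label{bundles}
Given $\pi$ and the set of bundles, this $\A'$-tree is uniform. Moreover, each $a\in\A$ lies in a bundle with exactly $N$ pieces with probability at most $4N2^{-N/2}$.
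\end{lem}

\begin{proof}
In any $\A'$-tree, substitute the bundles for their leaves, merging the root of a bundle with its parent if their signs agree. The result is fixed by $\pi$ and has the given bundles. This inverts the contraction, which proves the first claim.

Let $B\ni a$ have $N$ pieces. A bundle on $B$ is determined up to isomorphism by its sign, its number $j\geq2$ of subtrees, and one subtree. That subtree uses the multiset $B/j$, in which all multiplicities are divided by $j$. Starting from a graph on $B/j$, add the remaining pieces one at a time in a fixed order, each by disjoint union or by join. The isomorphism type of the result determines all the choices and the starting graph. Hence $u(B)\geq2^{N/2}u(B/j)$. So there are at most $2N2^{-N/2}u(B)|\mathfrak S_B|$ possibilities for the bundle and the restriction of $\pi$ to $B$.

Contract only this bundle to a hole. Fill the hole with any $B$-tree whose root does not have the sign of the parent of the hole, and redefine $\pi$ on $B$ as any element of $\mathfrak S_B$ fixing that tree. There are at least $u(B)|\mathfrak S_B|/2$ choices. The new pair determines $B$ and everything outside $B$, because at most one subtree containing $a$ has exactly $N$ pieces. Comparing the two counts proves the bound.
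\end{proof}

\section{Proof of the main theorems}\label{s6}

\subsection{Background on graphons}

We need two facts. First, $W_{\Gn}\to\W$ in distribution if and only if, for every $k\geq2$, the subgraph induced by $k$ independent uniform vertices converges in law to the graph of a uniform signed binary tree with $k$ labeled leaves. This combines \cite[Theorem 3.1]{DJ} with the description of the samples of $\W$ in \cite{BBFGMP}.

Second, if a sequence of random graphs of size $n$ converges to $\W$, then its largest stable set has size $o(n)$ in probability \cite{indep}.

\subsection{Proof of Theorem~\ref{main} and Corollary~\ref{five}}

Condition on the set $\A$ of p-components in the labeled setting, and on their multiset of types in the unlabeled one. Since $\cC$ is p-determined, $\Gn$ is then uniform among all graphs with these p-components. It suffices to prove that the law of the $k$-vertex sample tends to the required one as $\delta\to0$, uniformly over all $\A$ whose pieces have size at most $\delta n$.

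In the labeled setting put $\A'=\A$. In the unlabeled setting, take $\A'$ from Lemma~\ref{bundles}. In both cases, given $\A'$, the graph is that of a uniform $\A'$-tree. Let $Y$ be the conditional probability, given $\A'$, that two uniform vertices lie in the same piece of $\A'$. For every $N_0\geq1$,
\[
\mathbb E[Y]\leq N_0\delta+\sum_{N>N_0}4N2^{-N/2}.
\]
So $Y\to0$ in probability as $\delta\to0$. With high probability, the $k$ vertices thus lie in distinct pieces of $\A'$, and $|\A'|\geq1/Y$ is large.

Mark these $k$ pieces. By Propositions~\ref{symmetry} and~\ref{generic}, the tree is generic with high probability, and it then induces a uniform signed binary tree $\tau$. In a generic tree the sampled vertices induce the graph of $\tau$. This proves Theorem~\ref{main}.

For Corollary~\ref{five}, the radius of $\cG_\cP$ is positive by \eqref{small}. Apply Lemma~\ref{replace} with $\cC=\mathcal D=\cG_\cP$ and $\mathcal H$ the set of p-connected graphs in $\cP$. By \eqref{fekete}, $h_s/d_s$ decays exponentially. So the largest p-component has size $O(\log n)$ with high probability, and Theorem~\ref{main} applies.

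By \cite[Section 3]{Le1}, each of the five classes is of the form $\cG_\cP$, where $\cP$ consists of spiders, spiders with one duplicated vertex, and graphs of size $5$. Such a family has $O(1)$ isomorphism types of each size, so its radius is at least $1$. The class contains all $P_4$-reducible graphs, hence all cographs, so its radius is less than $1$. \qed

\subsection{Proof of Theorem~\ref{qt}}

\noindent\textbf{Part (a).}
Smallness follows from Lemma~\ref{reduce}, Proposition~\ref{count} and \eqref{small}. We apply Lemma~\ref{replace} twice.

First let $\mathcal H$ be the spiders and $\mathcal D$ the cographs. The replacement creates no $P_4$, and $h_s/d_s$ decays exponentially.

Next let $\mathcal H$ consist of the p-connected $(q,t)$-graphs of size more than $q$ that are not spiders, and let $\mathcal D=\cR$. Any $j$ vertices of a graph of $\cR$ contain at most $\lfloor2j/5\rfloor$ $P_4$'s, and none if $j\leq3$. A graph $H\in\mathcal H$ has a $P_4$, and has five vertices containing two $P_4$'s. Growing this set by Lemma~\ref{grow} gives, for $8\leq j\leq q$, at most $j$ vertices containing at least $j-5\geq\lfloor2j/5\rfloor$ $P_4$'s. So for every $j\leq q$, some $j$ vertices of $H$ contain at least as many $P_4$'s as any $j$ vertices of its replacement. The replacement therefore preserves the class of $(q,t)$-graphs. By Lemmas~\ref{reduce} and~\ref{radii}, Proposition~\ref{count} and \eqref{fekete}, $h_s/d_s$ decays exponentially.

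The largest p-component thus has size $O(\log n)$ with high probability, and Theorem~\ref{main} concludes.

\medskip\noindent\textbf{Part (b).}
Subdivide each edge of a cubic graph $q$ times. A connected subgraph with $j\leq q$ vertices is a path or a subdivided claw, and contains at most $j-1$ $P_4$'s. So we get a $(q,q-1)$-graph, which suffices for $q\geq8$.

For $q\leq7$, take the line graph of this subdivision. A set of at most $q$ vertices has at most one component containing a $P_4$. That component is a path, or a triangle with up to three pendant paths. On $4,5,6,7$ vertices it contains at most $1,2,3,5$ $P_4$'s respectively, and these are the values of $t^*(q)+1$.

Both constructions are injective on isomorphism classes and preserve the number of automorphisms. For even $m\geq4$ there are at least $2^{-O(m)}m^{3m/2}$ labeled cubic graphs of size $m$. Pad with $O(1)$ isolated vertices to reach every large size. The counts $g_s$ of the class then satisfy $\alpha_s:=g_s^{1/(s-1)}\geq s^{2\varepsilon}$ for some $\varepsilon>0$ and all large $s$. In particular the class is not small.

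There are therefore infinitely many $n$ such that $\alpha_n/n^\varepsilon\geq\alpha_s/s^\varepsilon$ for all $2\leq s\leq n$. For such $n$, consider the graphs of the class with no prime subgraph of size more than $\delta n$. The prime nodes of their modular decomposition trees are decorated with $(q,t)$-graphs of sizes $s_i\leq\delta n$, where $\sum(s_i-1)\leq n-1$. There are at most $K^n$ plane trees with node types, for an absolute constant $K$. For large $n$, the count of these graphs is thus at most
\[
K^n\max\prod_i\alpha_{s_i}^{s_i-1}\leq K^n(\delta^\varepsilon\alpha_n)^{n-1}=K^n\delta^{\varepsilon(n-1)}g_n .
\]
For small $\delta$ this is $o(g_n)$. Along this subsequence, $\Gn$ therefore has a prime subgraph $\Gamma$ of size more than $\delta n$ with high probability. All vertices of $\Gamma$ but at most one lie in a single p-component.

\medskip\noindent\textbf{Part (c).}
Apply Lemma~\ref{degree}(b) to this prime subgraph $\Gamma$. Build the layers of Section~\ref{layers} from a $P_4$ with $O(1)$ inner vertices, so that $V_1$ is bounded. Up to complementation, at least half of the other vertices have sign $0$.

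Let $x\in L_j$ and $y$ be adjacent vertices of sign $0$. If they lie in different layers, one is a parent of the other. If they lie in the same layer, let $x'$ be a parent of $x$. Either $x'$ is also a parent of $y$, or $yxx'a$ is a $P_4$ for any neighbor $a\in V_{j-2}$ of $x'$. In all cases $x$ and $y$ are at distance at most $2$ in the hypergraph of $P_4$'s, which has bounded degree. So the vertices of sign $0$ induce a graph of bounded degree.

Hence $\Gamma$ has a clique or a stable set of size at least $\eta n$, for some constant $\eta>0$. The class is closed under complementation. Along the subsequence, $\Gn$ thus has a stable set of size at least $\eta n$ with probability at least $1/2-o(1)$. By \cite{indep}, it does not converge to $\W$. \qed

\end{document}
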